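\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,slashed}
\usepackage[colorlinks=true]{hyperref}

\title{The hyperk\"ahler Arnold conjecture\\ and spectral truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\dd}{\slashed{\partial}}
\newcommand{\p}{\partial}
\newcommand{\dvol}{\mathrm{dvol}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\Norm}[1]{\left\|#1\right\|}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the hyperk\"ahler Arnold conjecture
for flat targets and regular divergence-free frames on closed
three-manifolds. The action functional is restricted to a finite sum
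of eigenspaces of the Fueter operator, and the critical points of the
restriction are counted by the Morse inequalities. Compactness in
$L^2$ shows that distinct critical points converge to distinct
solutions. Neither Floer theory nor a Lyapunov--Schmidt reduction
is needed.
\end{abstract}

\section{Introduction}\label{sec:INTRO}

A divergence-free frame $v_1,v_2,v_3$ on a closed three-manifold $M$,
a closed hyperk\"ahler manifold $(X,J_1,J_2,J_3)$, and a function
$H:M\times X\to\R$ give rise to the perturbed Fueter equation
\begin{equation}\label{eq:FUETER}
J_1\p_{v_1}f+J_2\p_{v_2}f+J_3\p_{v_3}f=\nabla H(f)
\end{equation}
for maps $f:M\to X$. Its solutions are the critical points of an
action functional $\sA_H$. When $X$ is flat and the frame is regular,
there are at least $\dim H^*(X;\Z_2)$ contractible solutions,
provided that they are all nondegenerate. This analogue of the
Conley--Zehnder theorem~\cite{CZ} is Theorem~4.1 in Salamon's
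paper~\cite{S}, and is Theorem~\ref{thm:AC} below.

The proof of Hohloch--Noetzel--Salamon~\cite{HNS1,HNS2}, extended to
regular frames in~\cite{S}, constructs and computes a Floer homology.
It requires compactness, transversality, and gluing for an equation
on $\R\times M$. The shorter proof of Ginzburg--Hein~\cite{GH1,GH2}
is the closest predecessor of this note. They split $f=g+h$ into low
and high modes of the Fueter operator, solve for $h=h(g)$ by the
contraction principle, and study the function
$g\mapsto\sA_H(g+h(g))$. One must then show that $h(g)$ depends
differentiably on $g$, estimate the resulting error term and its
gradient, check that nondegeneracy survives the reduction, and apply
a theorem on asymptotically quadratic generating functions.

The proof given here sets $h=0$. The truncated functional is an
explicit quadratic form plus a bounded function, so its critical
points can be counted with two inclusions of pairs. These critical
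points solve~\eqref{eq:FUETER} only approximately. For a lower bound,
however, it is enough that they are nondegenerate and do not merge
as the cutoff tends to infinity. Both properties follow from the
injectivity of a single linear operator. No fixed point theorem or
implicit function theorem in a function space is used, and only
functions of finitely many variables are differentiated.

The individual ideas are known, and the contribution is the way they
are combined. The bundle of low modes over $X$ is taken
from~\cite{CZ,GH2}. Galerkin truncation of the action goes back at
least to Rabinowitz~\cite{R}. Passing to the limit in the topological
invariants leads to the infinite-dimensional cohomology theories used
in~\cite{Sz,KS,SW}, whereas here only the critical points are passed
to the limit. The local uniqueness of Galerkin solutions near a
nondegenerate solution is a classical principle of numerical analysis
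(see Brezzi--Rappaz--Raviart~\cite{BRR}), and appears in gauge theory
in the work of Lidman--Manolescu~\cite{LiM}. The two inclusions are a
form of homological linking (see Chang~\cite{C}). The Floer groups
of~\cite{S} and the cup-length estimate of~\cite{GH2,AH} are not part
of Theorem~\ref{thm:AC} and are not recovered here.

Section~\ref{sec:FUETER} states the theorem and lifts the equation to
the universal cover of $X$. Section~\ref{sec:MORSE} counts the
critical points of the truncated functional, and
Section~\ref{sec:LIMIT} removes the cutoff. Appendix~\ref{app:STD}
states the textbook results that are used.

\section{The Fueter equation}\label{sec:FUETER}

Throughout, $M$ is a closed connected oriented three-manifold with a
volume form $\dvol_M$, scaled to have total volume one, and
$v=(v_1,v_2,v_3)$ is a global frame of vector fields that preserve
$\dvol_M$. Write $\dd_vf$ for the left hand side
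of~\eqref{eq:FUETER}. The frame is {\bf regular} if the kernel of
$\dd_v$ on $C^\infty(M,\HH)$ consists of the constants, where
$J_1,J_2,J_3$ act on the quaternions $\HH$ as left multiplication by
$\mathbf{i},\mathbf{j},\mathbf{k}$. A solution of~\eqref{eq:FUETER}
is {\bf contractible} if it is homotopic to a constant map, and
{\bf nondegenerate} if the linearization of~\eqref{eq:FUETER} at this
solution is bijective.

\begin{theorem}[\cite{HNS1,HNS2,GH1,GH2,S}]\label{thm:AC}
Let $v$ be a regular divergence-free frame on $M$, let $X$ be a
closed flat hyperk\"ahler manifold, and let $H:M\times X\to\R$ be
smooth. Then~\eqref{eq:FUETER} has a contractible solution. If all
contractible solutions are nondegenerate, there are at least
$\dim H^*(X;\Z_2)$ of them.
\end{theorem}

The components of $X$ can be treated separately, so assume that $X$
is connected. Its universal cover is a Euclidean space on which the
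parallel tensors $J_i$ are constant. Thus $X=V/\Gamma$, where
$V=\HH^n$ and each deck transformation $\gamma\in\Gamma$ has the form
$\gamma x=A_\gamma x+b_\gamma$, with $A_\gamma$ orthogonal and
commuting with the $J_i$. Lift $H$ to $M\times V$. Since $X$ is
compact, all derivatives of the lift are bounded. Fix $c>0$ with
\begin{equation}\label{eq:c}
|H|\le c,\qquad |\nabla H|\le c,\qquad |\nabla^2H|\le c,
\end{equation}
where $\nabla$ is the derivative in $V$ and the last norm is the
operator norm.

Let $D$ be the operator $\dd_v$ on $C^\infty(M,V)$. A map $M\to X$ is
contractible exactly when it lifts to $V$, and its lifts form one
orbit of the action $\gamma f:=\gamma\circ f$. So the contractible
solutions of~\eqref{eq:FUETER} correspond bijectively to the
$\Gamma$-orbits of smooth solutions $f:M\to V$ of
\begin{equation}\label{eq:lift}
Df=\nabla H(f).
\end{equation}
If $f$ is nondegenerate, then the equation
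\begin{equation}\label{eq:lin}
D\xi=\nabla^2H(f)\xi
\end{equation}
has no nonzero smooth solution $\xi:M\to V$.

Denote by $\inner{\cdot}{\cdot}$ and $\Norm{\cdot}$ the inner product
and norm of $L^2:=L^2(M,V)$, and by $\bar f\in V$ the mean value of
$f$. The operator $D$ is symmetric, because $J_i$ and $\p_{v_i}$
commute and are both skew-symmetric. It is elliptic, because
$(\sum_i\eta(v_i)J_i)^2=-\sum_i\eta(v_i)^2$ for every covector
$\eta$. Hence~(A1) and~(A2) in Appendix~\ref{app:STD} apply. As $D$
is a sum of $n$ copies of the operator on $\HH$, regularity of the
frame gives $\ker D=V$.

For $N\in\mathbb{N}$ let $E_N\subset C^\infty(M,V)$ be the sum of the
eigenspaces of $D$ with eigenvalues in $[-N,N]$, and let
$P_N:L^2\to E_N$ be the orthogonal projection. By~(A1), the space
$E_N$ is finite-dimensional and $P_Nh\to h$ for every $h\in L^2$.

\begin{lemma}\label{le:elliptic}
{\bf (i)} There is a $\delta>0$ such that
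$\delta\Norm{f-\bar f}\le\Norm{Df}$ for all smooth $f:M\to V$.

\smallskip\noindent{\bf (ii)}
A sequence of smooth maps $f_k:M\to V$ for which $|\bar f_k|$ and
$\Norm{Df_k}$ are bounded has a subsequence that converges in $L^2$.

\smallskip\noindent{\bf (iii)}
Weak $L^2$ solutions of~\eqref{eq:lift} are smooth. So are weak $L^2$
solutions of~\eqref{eq:lin}, when $f$ is smooth.
\end{lemma}

\begin{proof}
Expansion in eigenfunctions gives~(i), with $\delta$ the least
absolute value of a nonzero eigenvalue. It also gives
$\Norm{f-P_Nf}\le\Norm{Df}/N$. So a sequence as in~(ii) is bounded
and is uniformly approximated by its finite-dimensional projections.
It is therefore precompact.

Let $f\in L^2$ be a weak solution of~\eqref{eq:lift}. As $\nabla H$
is bounded, (A2) gives $f\in W^{1,2}$. As $\nabla H$ has bounded
first derivatives, the chain rule gives $\nabla H(f)\in W^{1,2}$, so
$f\in W^{2,2}$. For $\ell\ge2$, it follows from~(A3) and~(A2) that
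$f\in W^{\ell,2}$ implies $f\in W^{\ell+1,2}$. Thus $f$ is smooth.
For the linear equation~\eqref{eq:lin}, iterate~(A2).
\end{proof}

\section{Morse theory for the truncated action}\label{sec:MORSE}

Write $E_N=V\oplus E_N^+\oplus E_N^-$ according to the sign of the
eigenvalues. Each $A_\gamma$ commutes with $D$ and so preserves its
eigenspaces. Hence $\Gamma$ acts on $E_N$ by the isometries
$$
\gamma(x+f^++f^-)=\gamma x+A_\gamma f^++A_\gamma f^-.
$$
This action covers the deck action on $V$. The quotient
$B_N:=E_N/\Gamma$ is therefore a complete Riemannian manifold. It is
the total space of the sum of the two vector bundles
$$
B_N^\pm:=(V\oplus E_N^\pm)/\Gamma\longrightarrow X.
$$
The {\bf truncated action functional} $\sA_N:E_N\to\R$ is the smooth
function
$$
\sA_N(f):=Q(f)-\int_MH(f)\,\dvol_M,\qquad
Q(f):=\tfrac12\inner{f}{Df}.
$$
Since $Df$ has mean value zero and $D(\gamma f)=A_\gamma Df$, both
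terms are $\Gamma$-invariant and descend to $B_N$. The gradient of
$\sA_N$ at $f\in E_N$ is $Df-P_N\nabla H(f)$. Thus the critical
points are the solutions of
\begin{equation}\label{eq:galerkin}
Df=P_N\nabla H(f),\qquad f\in E_N,
\end{equation}
and the Hessian is the endomorphism
$\xi\mapsto D\xi-P_N(\nabla^2H(f)\xi)$ of $E_N$.

\begin{lemma}\label{le:count}
If $\sA_N:B_N\to\R$ is a Morse function, then it has at least
$\dim H^*(X;\Z_2)$ critical points.
\end{lemma}

\begin{proof}
Drop the subscript $N$. If $\Norm{\nabla\sA(f)}\le1$, then
$\Norm{Df}\le c+1$ and so $\Norm{f-\bar f}\le(c+1)/\delta$. Hence
$\{\Norm{\nabla\sA}\le1\}$ is a compact subset of $B$, and the Morse
inequality~(A4) applies. Choose $r>c$ such that $r$ and $-r$ are
regular values of $\sA$, and put
$$
Z:=\{f\in B^-\mid Q(f)\le-r-c\}.
$$
By~\eqref{eq:c} we have $|\sA-Q|\le c$. Thus $\sA\le r$ on $B^-$,
$\sA\le-r$ on $Z$, and $\sA>-r$ on $B^+$. This gives two inclusions
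of pairs
$$
(B^-,Z)\;\subset\;
\bigl(\{\sA\le r\},\{\sA\le-r\}\bigr)\;\subset\;
(B,B\setminus B^+).
$$
Shrinking the component $f^+$ to zero retracts $(B,B\setminus B^+)$
by deformation onto $(B^-,B^-\setminus X)$, where $X$ is the zero
section. Since $Q$ is negative definite on the fibers of $B^-$,
radial scaling retracts $B^-\setminus X$ by deformation onto $Z$.
So the composite inclusion induces an isomorphism on cohomology,
and this isomorphism factors through the middle pair. With
$\Z_2$ coefficients, (A4) and the Thom isomorphism~(A5) now give
\begin{align*}
\#\mathrm{Crit}(\sA)
&\ge\dim H^*\bigl(\{\sA\le r\},\{\sA\le-r\}\bigr)\\
&\ge\dim H^*(B^-,B^-\setminus X)=\dim H^*(X).\qedhere
\end{align*}
\end{proof}

\section{Passage to the limit}\label{sec:LIMIT}

In this section $N_k$ is a sequence of integers tending to infinity,
and all limits of functions are taken in $L^2$ unless stated
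otherwise. The following observation will be used twice. If
$u_k\in E_{N_k}$ and $h_k\in L^2$, then
\begin{equation}\label{eq:closed}
u_k\to u,\quad h_k\to h,\quad Du_k=P_{N_k}h_k
\qquad\Longrightarrow\qquad Du=h\ \text{ weakly}.
\end{equation}
Indeed, $\Norm{P_{N_k}h_k-h}\le\Norm{h_k-h}+\Norm{P_{N_k}h-h}\to0$,
and so $\inner{u}{D\phi}=\lim\inner{Du_k}{\phi}=\inner{h}{\phi}$ for
every smooth $\phi$.

\begin{lemma}\label{le:compact}
Let $f_k\in E_{N_k}$ be a critical point of $\sA_{N_k}$ for each $k$.
Then there are $\gamma_k\in\Gamma$ such that a subsequence of
$\gamma_kf_k$ converges to a smooth solution of~\eqref{eq:lift}.
\end{lemma}

\begin{proof}
As $X$ is compact, we may replace $f_k$ by some $\gamma_kf_k$ so that
the mean values are bounded. By~\eqref{eq:galerkin} we have
$\Norm{Df_k}\le c$, so a subsequence converges to some $f\in L^2$ by
Lemma~\ref{le:elliptic}\,(ii). Along this subsequence
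$\Norm{\nabla H(f_k)-\nabla H(f)}\le c\Norm{f_k-f}\to0$. Hence $f$ is
a weak solution of~\eqref{eq:lift} by~\eqref{eq:closed}, and it is
smooth by Lemma~\ref{le:elliptic}\,(iii).
\end{proof}

\begin{lemma}\label{le:unique}
Let $f_k,g_k\in E_{N_k}$ be critical points of $\sA_{N_k}$ that both
converge to the same nondegenerate solution $f$ of~\eqref{eq:lift}.
Then, for large $k$, we have $f_k=g_k$ and this critical point is
nondegenerate.
\end{lemma}

\begin{proof}
Define $S_k:M\to\mathrm{End}(V)$ and $L_k:E_{N_k}\to E_{N_k}$ by
$$
S_k:=\int_0^1\nabla^2H\bigl((1-t)f_k+tg_k\bigr)\,dt,\qquad
L_k\xi:=D\xi-P_{N_k}(S_k\xi).
$$
Subtracting the equations~\eqref{eq:galerkin} for $f_k$ and $g_k$
gives $L_k(g_k-f_k)=0$. Moreover, if $f_k=g_k$, then $L_k$ is the
Hessian of $\sA_{N_k}$ at this point. So both assertions follow once
$L_k$ is injective for large $k$.

Suppose this fails. Along a subsequence there are $\xi_k\in E_{N_k}$
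with $\Norm{\xi_k}=1$ and $D\xi_k=P_{N_k}(S_k\xi_k)$. Since
$|S_k|\le c$, we have $\Norm{D\xi_k}\le c$. By
Lemma~\ref{le:elliptic}\,(ii), we may pass to a further subsequence
along which $\xi_k\to\xi$ with $\Norm{\xi}=1$, and along which $f_k$
and $g_k$ converge to $f$ almost everywhere. Then $S_k$ converges to
$S:=\nabla^2H(f)$ almost everywhere, and dominated convergence gives
$$
\Norm{S_k\xi_k-S\xi}\le c\Norm{\xi_k-\xi}+\Norm{(S_k-S)\xi}\to0.
$$
By~\eqref{eq:closed} and Lemma~\ref{le:elliptic}\,(iii), $\xi$ is a
nonzero smooth solution of~\eqref{eq:lin}. This is impossible,
because $f$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AC}]
Suppose that all contractible solutions are nondegenerate, and put
$m:=\dim H^*(X;\Z_2)$. Then $\sA_N$ is a Morse function for all large
$N$. Otherwise Lemma~\ref{le:compact} would produce a sequence of
degenerate critical points converging to a solution
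of~\eqref{eq:lift}, contrary to Lemma~\ref{le:unique} with $g_k=f_k$.

By Lemma~\ref{le:count}, for each large $N$ the function $\sA_N$ has
critical points $f_N^1,\dots,f_N^m\in E_N$ in pairwise distinct
$\Gamma$-orbits. Applying Lemma~\ref{le:compact} $m$ times, we find a
sequence $N_k\to\infty$ and representatives of these orbits such that
each $f^i_{N_k}$ converges to a solution $f^i$ of~\eqref{eq:lift}.
If $f^i=\gamma f^j$ for some $\gamma\in\Gamma$, then the critical
points $f^i_{N_k}$ and $\gamma f^j_{N_k}$ have the same limit. By
Lemma~\ref{le:unique} they agree for large $k$, so $i=j$. Hence
$f^1,\dots,f^m$ project to $m$ distinct contractible solutions
of~\eqref{eq:FUETER}.

Finally, let $H$ be arbitrary. If there were no contractible
solution, the nondegeneracy hypothesis would hold vacuously, and the
count just proved would yield $m\ge1$ such solutions. So one exists,
and the proof of Theorem~\ref{thm:AC} is complete.
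\end{proof}

\begin{remark}[{\bf Coefficients}]\rm
The matrices $A_\gamma$ lie in the connected group $\mathrm{Sp}(n)$,
which commutes with $D$ and so acts on $E_N^-$. Hence the bundle
$B_N^-$ is orientable, and the same proof works with any field in
place of $\Z_2$. This is the form in which the Betti number bound is
stated in~\cite{GH2}.
\end{remark}

\appendix

\section{Standard results}\label{app:STD}

The proof relies on the following five facts. In the first two, $D$
is any symmetric first order elliptic operator with smooth
coefficients on a closed manifold. For both see
\cite[Chapter~III, \S\S4--5]{LM}.

\medskip\noindent{\bf (A1) Spectral theorem.}
The space $L^2$ has an orthonormal basis of smooth eigenfunctions of
$D$. Each bounded interval contains only finitely many eigenvalues,
counted with multiplicity.

\medskip\noindent{\bf (A2) Elliptic regularity.}
If $u\in L^2$ and the distribution $Du$ lies in $W^{\ell,2}$ for some
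integer $\ell\ge0$, then $u\in W^{\ell+1,2}$.

\medskip\noindent{\bf (A3) Composition.}
Let $M$ be a closed three-manifold, let $\ell\ge2$ be an integer, and
let $G:M\times V\to V$ be smooth. Then every $u\in W^{\ell,2}(M,V)$
is of class $C^{\ell-2}$, and $y\mapsto G(y,u(y))$ lies in
$W^{\ell,2}(M,V)$. See \cite[Chapter~13, \S\S2--3]{T}.

\medskip\noindent{\bf (A4) Morse inequality.}
Let $F$ be a smooth Morse function on a complete finite-dimensional
Riemannian manifold such that $\{|\nabla F|\le1\}$ is compact. (In
particular, $F$ satisfies the Palais--Smale condition.) If $a<b$ are
regular values, then $F$ has at least
$\dim H^*(\{F\le b\},\{F\le a\})$ critical points, for coefficients
in any field. See~\cite{P} or \cite[Chapter~I]{C}.

\medskip\noindent{\bf (A5) Thom isomorphism.}
If $W\to X$ is a real vector bundle of rank $d$ over a closed
manifold, then $H^{j+d}(W,W\setminus X;\Z_2)\cong H^j(X;\Z_2)$ for
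all $j$. If $W$ is orientable, this holds over any field. See
\cite[\S10]{MS}.

\end{document}
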